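# The GDoF Region and Approximate Capacity of the 2 User MIMO IC with Partial CSIT

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized degrees of freedom (GDoF) region of the 2 user MIMO interference channel is determined for arbitrary antenna configurations, link strengths and levels of partial CSIT. It is achieved by rate splitting, with each transmitter alternating between two power allocations. This follows from a finite SNR result: Han–Kobayashi coding with Gaussian inputs and time sharing is within $\log\log P+O(1)$ of capacity for each user, where $P$ is the nominal SNR. A gap of the same order holds when every channel coefficient has its own strength and CSIT level. The gap cannot be reduced to a constant. We exhibit a channel on which a Kakeya-type constellation beats every Gaussian Han–Kobayashi scheme by $\log\log P+O(1)$, and this is optimal. As a special case, we find exactly when the DoF value achieved by Yuan and Jafar is optimal, and the optimal value in the remaining cases.

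## 1 Introduction

The capacity of an interference channel (IC) depends on the numbers of antennas, the strengths of the links, and the channel state information at the transmitters (CSIT). The GDoF framework accounts for all three. A link has power $P^{\alpha}$, and its estimate has relative mean squared error $P^{-\beta}$.

### The Two Extremes of CSIT

With perfect CSIT, Gaussian Han–Kobayashi coding is within a constant gap of capacity, for single antennas [2] and for multiple antennas [3]. This also gives the GDoF region. A constant gap persists for single antenna fading channels without instantaneous CSIT [4]. For the MIMO IC with no CSIT and isotropic fading, the DoF region is found in [5].

### The MIMO IC under Partial CSIT

Yuan and Jafar [1] consider links of equal strength. They show that when User 1 achieves $d_1=\min(M_1,N_1)$, User 2 can achieve $d_2=\min^+\{A,B,C\}$, where

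$$
\begin{aligned}
A&=\min[\max(M_1,N_2),\max(M_2,N_1),M_1+M_2,N_1+N_2]-d_1,\\
B&={\min}^+(N_1-M_1,M_2)+\min(M_1,N_2)-d_1\\
&\quad+\beta_{12}{\min}^+(N_2-M_1,M_2)+\beta_{21}{\min}^+(M_1-N_2,N_1),\\
C&={\min}^+(N_1-M_1,M_2)+\beta_{12}{\min}^+(M_2-N_1,N_2).
\end{aligned}\tag{1}
$$

Hao, Rassouli and Clerckx [6] give achievable DoF regions using rate splitting and time-varying power levels, and prove their optimality in some cases.

Outer bounds have come from the aligned image sets approach of Davoodi and Jafar [7]. Their sum-set inequalities are applied to one asymmetric MIMO IC in [8]. Both [8] and [9] refer to a manuscript of Yuan, Davoodi and Jafar which, according to [9], settles the DoF region for all antenna configurations. We have not seen that manuscript, and we claim no priority for the case of equal strengths. With unequal strengths, the closest result is [9], which finds the sum GDoF when the antennas, strengths and CSIT levels are all symmetric between the users.

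### Signal Space Partitioning as a Converse

We remove the symmetry assumptions, find the whole region, and determine the order of the error term. The key observation is that every code is partitioned in the way that rate splitting suggests. Its interference consists of a part that the unintended receiver can resolve and a remainder that raises that receiver's noise floor. To extract the first part, we draw a second codeword from the receiver's posterior distribution.

Several ingredients have precedents. Bounding the probability that two codewords align is the central step of [7]. The same kind of estimate underlies Kaufman's proof of the projection theorem [10] and the dimension profiles of Falconer and Howroyd [11]. Matching converse auxiliaries to Han–Kobayashi auxiliaries is in the spirit of Telatar and Tse [12]. The constellation in Section 3.3 adapts the Perron tree construction of Kakeya sets, in the form used by Keich [13].

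*Notation:* $(x)^+=\max(x,0)$ and $\min^+=(\min)^+$. Logarithms are natural, and $\{i,j\}=\{1,2\}$ throughout. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semidefinite order.

## 2 System Model

Signals are either real, with $\nu=1/2$, or complex, with $\nu=1$. A standard Gaussian vector or matrix has i.i.d. entries with density $(\nu/\pi)^\nu e^{-\nu|z|^2}$. Transmitter $i$ has $M_i$ antennas. Receiver $i$ has $N_i$ antennas and observes

$$Y_i(t)=H_{ii}(t)X_i(t)+H_{ij}(t)X_j(t)+Z_i(t),$$

where $Z_i(t)$ is standard Gaussian.

Let $H(t)$ collect the four channel matrices and let $T(t)$ denote the CSIT. The pairs $(T(t),H(t))$ are i.i.d. over time and independent of the messages and noise. The codeword $X_i^n$ is a function of the message $W_i$ and of $T^n$, and satisfies $\sum_t\mathbb E|X_i(t)|^2\le nM_i$. The receivers know $\Omega=(T^n,H^n)$. The capacity region is denoted by $\mathcal C$.

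A density is called *$\kappa$-bounded* if it is at most $\kappa$ times the standard Gaussian density. Every bounded density with bounded support is $\kappa$-bounded for some $\kappa$.

**The GDoF model.** For $k,l\in\{1,2\}$ and fixed $\alpha_{kl},\beta_{kl}\ge0$, let

$$H_{kl}=\sqrt{P^{\alpha_{kl}}}\left(\hat H_{kl}+\sqrt{P^{-\beta_{kl}}}\,\tilde H_{kl}\right),\qquad T=(\hat H_{kl})_{k,l}.\tag{2}$$

The density of $T$ is $\kappa$-bounded, and so is the conditional density of $(\tilde H_{kl})_{k,l}$ given $T$. The GDoF region $\mathcal D$ consists of the limits of $(R_1,R_2)/(\nu\log P)$ as $P\to\infty$, with $(R_1,R_2)\in\mathcal C$. The setting of [1] has all $\alpha_{kl}=1$.

**The general model.** The direct links are arbitrary, subject to $\mathbb E\log(1+\|H_{ii}\|)<\infty$. The rows of the cross link $H_{ji}$ are divided into $J_i$ blocks. Block $\ell$ has $N_{i\ell}$ rows and equals

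$$F_{i\ell}=\hat F_{i\ell}+G_{i\ell}\Gamma_{i\ell}.\tag{3}$$

Here $\hat F_{i\ell}$ and the $M_i\times M_i$ matrix $\Gamma_{i\ell}$ are arbitrary functions of $T$. The conditional density of $(G_{i\ell})_\ell$ given $T$ is $\kappa$-bounded. Define

$$\Sigma_{i\ell}=\hat F_{i\ell}^\dagger\hat F_{i\ell}/N_{i\ell}+\Gamma_{i\ell}^\dagger\Gamma_{i\ell},\qquad \Lambda_i=\max_\ell\mathbb E\log(1+\|\Sigma_{i\ell}\|),$$

and assume $\Lambda_i<\infty$.

Model (2) is a special case with $J_i=1$ and $\Lambda_i\le\alpha_{ji}\log P+O(1)$. Taking single rows as blocks and diagonal $\Gamma_{i\ell}$ gives every coefficient its own strength and CSIT level.

Constants in $O(\cdot)$ depend only on the antenna numbers and $\kappa$.

## 3 Examples

The first two examples introduce the two power allocations. The third shows a gain that Gaussian inputs miss.

### 3.1 $(M_1,M_2,N_1,N_2)=(3,3,2,1)$

Let all $\alpha_{kl}=1$, $\beta_{12}=1$ and $\beta_{21}=1/2$. Then $B=0$ in (1), so the scheme of [1] achieves $(2,0)$.

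Suppose instead that Transmitter 1 sends two streams at full power in the null space of $\hat H_{21}$. They reach Receiver 2 with power $P^{1/2}$. Transmitter 2 sends one full power stream in the null space of $\hat H_{12}$, which reaches Receiver 1 at the noise floor. Treating interference as noise achieves $(2,1/2)$, a point that also lies in the region of [6]. Thus it can pay to raise the other receiver's noise floor.

### 3.2 $(M_1,M_2,N_1,N_2)=(1,3,1,2)$

Let $\alpha_{11}=\alpha_{22}=1$, $\alpha_{21}=0$ and $\beta_{12}\le\alpha_{12}\le1$. Put $\theta=\alpha_{12}-\beta_{12}$. Transmitter 2 sends two streams in the null space of $\hat H_{12}$.

- In the *quiet* mode they have power $P^{-\theta}$, and $(1,2-2\theta)$ is achieved.
- In the *loud* mode they have full power, and $(1-\theta,2)$ is achieved.

Theorem 1 below gives $d_1\le1$, $d_2\le2$ and $2d_1+d_2\le4-2\theta$. So alternating between the two modes is optimal.

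### 3.3 $(M_1,M_2,N_1,N_2)=(1,2,1,1)$

Let $\alpha_{11}=\alpha_{12}=\alpha_{22}=1$, $\alpha_{21}=0$ and $\beta_{22}=1$, with the other $\beta_{kl}=0$. All entries of the $\hat H_{kl}$ and $\tilde H_{kl}$ are independent and uniform on intervals or discs of radius $1/20$. The centre is $1$ for $\hat H_{11}$, for the first entry of $\hat H_{12}$ and for the second entry of $\hat H_{22}$. All other centres are $0$. We show that the rates

$$R_1=\log\log P-O(1),\qquad R_2=\nu\log P-O(1)\tag{4}$$

are achievable.

Write $H_{12}=\sqrt P(h_1,h_2)$ and $\hat H_{22}=(\hat h_1,\hat h_2)$. Transmitter 2 sends $X_2=\frac14\big(x,\,(y-\hat h_1x)/\hat h_2\big)^{\mathsf T}$. Then

$$\hat H_{22}X_2=\frac y4,\qquad H_{12}X_2=\frac{\sqrt P}{4}\,u\,(x+\omega y),$$

where $u=h_1-h_2\hat h_1/\hat h_2$ and $\omega=h_2/(u\hat h_2)$. The supports ensure that $1/2\le|u|\le2$ and $|\omega|\le1/2$.

Put $k=\lfloor\frac12\log_2P\rfloor$ and $\eta=k^{-1/(2\nu)}$. Choose points $\omega_1,\dots,\omega_k$ of modulus at most $1$ with two properties:

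- Consecutive points are within $O(\eta)$ of each other.
- Every $\omega$ with $|\omega|\le1/2$ is within $O(\eta)$ of some $\omega_{r_0}$ with $r_0\le k/2$.

To obtain them, take a grid of at most $k/2$ points and spacing $O(\eta)$ on $[-\frac12,\frac12]$, or on $[-\frac12,\frac12]^2$ in the complex case. Traverse it row by row in alternating directions, and then repeat the last point.

Let $\epsilon_1,\dots,\epsilon_k$ be independent and uniform on $\{0,1\}$, or on $\{0,1\}+\sqrt{-1}\{0,1\}$ in the complex case. Each digit has entropy $\nu\log4$. Set

$$y=\sum_{r=1}^k\epsilon_r2^{-r},\qquad x=-\sum_{r=1}^k\epsilon_r\omega_r2^{-r}.$$

Since $|x|,|y|\le\sqrt2$, the power constraint holds. Let $X_1$ be standard Gaussian. Both receivers treat interference as noise.

Receiver 2 observes $\sqrt P\,y/4$, a point of a lattice with spacing at least $1/4$, plus a disturbance with bounded second moment. Rounding to the lattice leaves an integer error with bounded second moment, and hence with entropy $O(1)$. Therefore $R_2=\nu k\log4-O(1)=\nu\log P-O(1)$ is achievable.

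At Receiver 1 we have $x+\omega y=\sum_r\epsilon_r(\omega-\omega_r)2^{-r}$. For $r>r_0$, $|\omega-\omega_r|=O((r-r_0)\eta)$, so these terms sum to $O(\eta2^{-r_0})$. Conditioning on the first $r_0$ digits gives, for each channel realization,

$$
\begin{aligned}
h(H_{12}X_2+Z_1)&\le\nu r_0\log4+\nu\log(1+P\eta^24^{-r_0})+O(1)\\
&\le\nu\log(2^k+P\eta^2)+O(1)=\nu\log P-\log k+O(1).
\end{aligned}
$$

Since $h(Y_1)\ge\nu\log P-O(1)$, the rate $R_1=\log k-O(1)$ is achievable. This proves (4).

## 4 MIMO IC: General Setting

For a vector $v=(a_i,b_i,c_i,e_i)_{i=1,2}$, let $\mathcal P(v)$ be the set of $(x_1,x_2)\in\mathbb R^2$ that satisfy, for both choices of $i$,

$$
\begin{aligned}
x_i&\le b_i, & x_1+x_2&\le e_i+a_j,\\
x_1+x_2&\le c_1+c_2,\qquad & 2x_i+x_j&\le e_i+a_i+c_j.
\end{aligned}\tag{5}
$$

Put $m_i=\min(M_i,N_j)$. Put $\theta_i=(\alpha_{ji}-\beta_{ji})^+$ if $M_i>N_j$, and $\theta_i=0$ otherwise. For $x\in[0,\alpha_{ji}]$ and $y\in[0,\alpha_{ij}]$, let $g_i(x,y)$ be the largest sum of at most $N_i$ entries of the following list:

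$$\underbrace{\alpha_{ii}-\alpha_{ji}+x}_{m_i\text{ copies}},\qquad\underbrace{\alpha_{ii}-(\theta_i-x)^+}_{M_i-m_i\text{ copies}},\qquad\underbrace{y}_{m_j\text{ copies}}.\tag{6}$$

For a random pair $\rho=(\rho_1,\rho_2)$ with $\rho_i\in[0,\alpha_{ji}]$, define $v(\rho)$ by

$$
\begin{aligned}
a_i&=\mathbb E[g_i(\rho_i,\rho_j)-m_j\rho_j],& b_i&=\mathbb E[g_i(\alpha_{ji},\rho_j)-m_j\rho_j],\\
c_i&=\mathbb E[g_i(\rho_i,\alpha_{ij})-m_j\rho_j],\quad& e_i&=\mathbb E[g_i(\alpha_{ji},\alpha_{ij})-m_j\rho_j].
\end{aligned}\tag{7}
$$

Finally, for $\tau\in[0,1]^2$ and $\vartheta$ uniform on $[0,1]$, let

$$\rho^\tau=\big(\theta_1\mathbf 1\{\vartheta<\tau_1\},\ \theta_2\mathbf 1\{\vartheta>1-\tau_2\}\big).$$

**Theorem 1.** *For all antenna numbers and all $\alpha_{kl},\beta_{kl}\ge0$, the GDoF region of channel (2) is*

$$\mathcal D=\bigcup_{\tau\in[0,1]^2}\mathcal P\big(v(\rho^\tau)\big)\cap\mathbb R_+^2 .$$

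Here $\rho_i$ is the level at which the private signal of Transmitter $i$ reaches Receiver $j$. Transmitter $i$ is loud for a fraction $\tau_i$ of the time, and the two loud periods overlap as little as possible. The region does not depend on $\beta_{11}$ or $\beta_{22}$. Under perfect CSIT, $\theta_1=\theta_2=0$ and the union is a single polygon.

**Corollary 1.** *Let all $\alpha_{kl}=1$ and $\beta_{kl}\in[0,1]$. Let $d_2^*$ be the largest $d_2$ with $(\min(M_1,N_1),d_2)\in\mathcal D$. Then $d_2^*=\min^+\{A,B,C\}$ unless $N_2<N_1\le M_1$. In that case,*

$$d_2^*=\max_{\tau\in[0,1]}\min\Big\{q\big[\beta_{12}-\tau\min(\beta_{12},1-\beta_{21})\big],\ p\beta_{21}-(N_1-N_2)(1-\tau+\tau\beta_{21})\Big\},\tag{8}$$

*where $p=\min^+(M_1-N_2,N_1)$ and $q=\min^+(M_2-N_1,N_2)$.*

The value in [1] is the positive part of the $\tau=0$ term of (8). In Section 3.1 the maximum is $1/2$, attained at $\tau=1$.

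We now turn to the general model at finite SNR. A *policy* is a random pair of private covariances $0\preceq K_i\preceq I$ that is conditionally independent of $H$ given $T$. Write

$$\Phi_i(K,K')=\nu\,\mathbb E\log\det\big(I+H_{ii}KH_{ii}^\dagger+H_{ij}K'H_{ij}^\dagger\big),\qquad\Psi_i=\Phi_i(0,K_j),$$

and define $v(K)$ by

$$
\begin{aligned}
a_i&=\Phi_i(K_i,K_j)-\Psi_i,\quad& b_i&=\Phi_i(I,K_j)-\Psi_i,\\
c_i&=\Phi_i(K_i,I)-\Psi_i,& e_i&=\Phi_i(I,I)-\Psi_i.
\end{aligned}\tag{9}
$$

The Gaussian Han–Kobayashi region $\mathcal H$ is the union of $\mathcal P(v(K))\cap\mathbb R_+^2$ over all policies. A *level policy* has the form

$$K_i=\Big(I+\sum_\ell e^{-L_{i\ell}}\Sigma_{i\ell}\Big)^{-1},\tag{10}$$

where the levels $L_{i\ell}\ge0$ are random and jointly conditionally independent of $H$ given $T$.

**Theorem 2.** *In the general model, $\mathcal H\subseteq\mathcal C$. Conversely, there are gaps*

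$$\gamma_i=J_j\log(2+\Lambda_j)+O(1)$$

*such that every $(R_1,R_2)\in\mathcal C$ satisfies $(R_1-\gamma_1,R_2-\gamma_2)\in\mathcal P(v(K))$ for some level policy. In particular, $\big((R_1-\gamma_1)^+,(R_2-\gamma_2)^+\big)\in\mathcal H$.*

For channel (2), the gap is at most $\log\log P+O(1)$ per user, with the constant now also depending on the $\alpha_{kl}$. With a separate strength and CSIT level for each coefficient, it is at most $N_i\log\log P+O(1)$. The constant gap results [2]–[4] suggest that the $\log\log P$ term might be removable. It is not.

**Theorem 3.** *For the channel of Section 3.3, real or complex, the sum capacity is*

$$\nu\log P+\log\log P+O(1),$$

*while the largest sum rate in $\mathcal H$ is $\nu\log P+O(1)$. Hence the gap $\gamma_1+\gamma_2$ of Theorem 2 is attained up to an additive constant.*

### 4.1 Proof for Achievability in Theorem 2

We use the Han–Kobayashi theorem in its compact form ([14], [15, Theorem 6.4]), with the usual extension to continuous alphabets and power constraints. It states the following. If $(U_1,X_1)$ and $(U_2,X_2)$ are independent given $Q$, then $\mathcal P(v)\cap\mathbb R_+^2$ lies in the capacity region, where

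$$
\begin{aligned}
a_i&=I(X_i;Y_i|U_1,U_2,Q),\quad& b_i&=I(X_i;Y_i|U_j,Q),\\
c_i&=I(X_i,U_j;Y_i|U_i,Q),& e_i&=I(X_i,U_j;Y_i|Q).
\end{aligned}
$$

Represent the policy as a function of $(T,Q)$, with $Q$ independent of $(T,H)$. For independent standard Gaussian vectors $U_i,V_i$, let the input letter of Transmitter $i$ be the map

$$T\mapsto(I-K_i)^{1/2}U_i+K_i^{1/2}V_i.$$

Let the output of Receiver $i$ be $(Y_i,T,H)$. The average power is $M_i$, and the four mutual informations equal (9). Thus $\mathcal H\subseteq\mathcal C$.

We also record that, for every policy,

$$(x_1,x_2)\in\mathcal P(v(K))\quad\Longrightarrow\quad(x_1^+,x_2^+)\in\mathcal H.\tag{11}$$

Indeed, suppose that $x_j<0$. We have $x_i^+\le b_i\le\Phi_i(I,0)$. For the policy $K_i=I$, $K_j=0$, each of $a_i,b_i,c_i,e_i$ is at least $\Phi_i(I,0)$, and the other four quantities are nonnegative. So the pair with coordinates $x_i^+$ and $0$ satisfies (5) for that policy.

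### 4.2 Proof for the Converse in Theorem 2

The first lemma concerns a single transmitter, so we drop its index. It has $M$ antennas, its cross link $F$ has $N$ rows, and its interference is $S(t)=F(t)X(t)+Z(t)$.

**Lemma 1.** *For any code, one can generate $U=(W',L^n)$ from $(W,T^n)$ and independent randomness so that the following hold.*

1. *Given $T^n$, the message $W'$ has the same law as $W$.*
2. *Let $X'^n$ be the codeword of $W'$ and let $V(t)=X(t)-X'(t)$. The $L_\ell(t)$ are nonnegative integers with $V(t)^\dagger\Sigma_\ell(t)V(t)\le e^{L_\ell(t)}$.*
3. *The interference satisfies*

$$I(W;S^n|\Omega)\ge I(W;U|T^n)+\nu\sum_{t,\ell}N_\ell\,\mathbb EL_\ell(t)-n\big[J\log(2+\Lambda)+O(1)\big].\tag{12}$$

*Proof.* All distributions and informations in this proof are conditioned on $T^n$.

Let $(F^\circ,Z^\circ)$ be an independent copy of $(F^n,Z^n)$, and put $S^\circ(t)=F^\circ(t)X(t)+Z^\circ(t)$. Using fresh randomness, draw $W'$ from the conditional law of $W$ given $(S^\circ,F^\circ)$. Then $(W',S^\circ,F^\circ)$ has the same law as $(W,S^\circ,F^\circ)$, which proves the first claim.

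It follows that $Z'(t)=S^\circ(t)-F^\circ(t)X'(t)$ is standard Gaussian. Since $F^\circ(t)V(t)=Z'(t)-Z^\circ(t)$,

$$\sum_t\mathbb E|F^\circ(t)V(t)|^2\le4nN,\qquad\sum_t\mathbb E|V(t)|^2\le4nM.\tag{13}$$

By equality of laws, data processing, and the independence of $W$ and $F^\circ$,

$$
\begin{aligned}
I(W;S^n|\Omega)&=I(W;S^\circ,F^\circ)=I(W';S^\circ,F^\circ)\\
&\ge I(W';W,F^\circ)=I(W;W')+I(W,W';F^\circ).
\end{aligned}\tag{14}
$$

To bound the last term, we estimate how often a fixed difference $w$ aligns. If $G_\ell$ is standard Gaussian and $\sigma=|\Gamma_\ell w|$, a Gaussian integral gives

$$\mathbb Ee^{-\nu|F_\ell w|^2}=(1+\sigma^2)^{-\nu N_\ell}\exp\Big(-\frac{\nu|\hat F_\ell w|^2}{1+\sigma^2}\Big)\le(1+w^\dagger\Sigma_\ell w)^{-\nu N_\ell}.$$

The inequality uses $e^{-z}\le(1+z/N_\ell)^{-N_\ell}$. By $\kappa$-boundedness, the true channel therefore satisfies

$$\mathbb Ee^{-\nu|Fw|^2}\le\kappa\prod_\ell(1+w^\dagger\Sigma_\ell w)^{-\nu N_\ell}.\tag{15}$$

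For each value of $(W,W')$, apply the Donsker–Varadhan inequality

$$D(\mu\|\mu_0)\ge\mathbb E_\mu\varphi-\log\mathbb E_{\mu_0}e^\varphi.$$

Take $\mu$ and $\mu_0$ to be the conditional and unconditional laws of $F^\circ$, and take $\varphi=-\nu\sum_t|F^\circ(t)V(t)|^2$. Averaging, and using (13), (15) and independence over time, gives

$$I(W,W';F^\circ)\ge\nu\sum_{t,\ell}N_\ell\,\mathbb E\log\big(1+V(t)^\dagger\Sigma_\ell(t)V(t)\big)-4\nu nN-n\log\kappa.\tag{16}$$

Define

$$L_\ell(t)=\big\lceil\log\big(1+V(t)^\dagger\Sigma_\ell(t)V(t)\big)\big\rceil.$$

The second claim is then immediate. By (13) and Jensen's inequality, the time average of $\mathbb EL_\ell(t)$ is at most $1+\Lambda+\log(1+4M)$. A nonnegative integer variable with mean $\lambda$ has entropy at most $1+\log(1+\lambda)$. By concavity,

$$I(W;U)\le I(W;W')+H(L^n)\le I(W;W')+n\big[J\log(2+\Lambda)+O(1)\big].$$

Together with (14) and (16), this proves (12). ∎

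Now take a code that achieves $(R_1,R_2)$, with $n$ large enough that the Fano terms are at most $n$. Apply Lemma 1 at both transmitters, with independent randomness. Given $T^n$, the variables $(W_1,U_1)$, $(W_2,U_2)$ and $H^n$ are independent. Put

$$s_i=\tfrac1nI(W_i;U_i|T^n),$$

and define $K_i(t)$ from the levels $L_{i\ell}(t)$ by (10). Choosing $t$ uniformly from $\{1,\dots,n\}$ gives a level policy. We show that this policy has the required property.

**Step 1: The interference term.** We have $\mathbb E[F_{j\ell}^\dagger F_{j\ell}|T]\preceq\kappa N_{j\ell}\Sigma_{j\ell}$ and $\Sigma_{j\ell}\preceq e^{L_{j\ell}}K_j^{-1}$. Apply Fischer's determinant inequality, then the AM–GM inequality, then Jensen's inequality given $T$ and the levels. This gives

$$
\begin{aligned}
\Psi_i&\le\nu\sum_\ell N_{j\ell}\,\mathbb E\log\Big(1+\frac{\operatorname{tr}F_{j\ell}K_jF_{j\ell}^\dagger}{N_{j\ell}}\Big)\\
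&\le\nu\sum_\ell N_{j\ell}\,\mathbb E\log(1+\kappa M_je^{L_{j\ell}})\le\nu\sum_\ell N_{j\ell}\,\mathbb EL_{j\ell}+O(1).
\end{aligned}
$$

Let $S_j=H_{ij}X_j+Z_i$. Then $h(Y_i^n|W_i,\Omega)=h(Z_i^n)+I(W_j;S_j^n|\Omega)$. Fano's inequality and (12) now give

$$R_i\le\tfrac1n\big[h(Y_i^n|\Omega)-h(Z_i^n)\big]-s_j-\Psi_i+J_j\log(2+\Lambda_j)+O(1).\tag{17}$$

**Step 2: The received signal.** For any $\mathcal A\subseteq\{1,2\}$,

$$I(U_{\mathcal A};Y_i^n|\Omega)\le I(U_{\mathcal A};W_1,W_2|\Omega)=n\sum_{k\in\mathcal A}s_k.\tag{18}$$

Put $(\tilde V_k,\tilde K_k)=(V_k,K_k)$ for $k\in\mathcal A$, and $(\tilde V_k,\tilde K_k)=(X_k,I)$ otherwise. Given $(U_{\mathcal A},\Omega)$, we may subtract the known terms $H_{ik}X_k'$, $k\in\mathcal A$, from $Y_i$. At each time, what remains is $Y'=D\zeta$, where

$$D=\big[H_{i1}\tilde K_1^{1/2},\ H_{i2}\tilde K_2^{1/2},\ I\big],\qquad\zeta=\big(\tilde K_1^{-1/2}\tilde V_1;\ \tilde K_2^{-1/2}\tilde V_2;\ Z_i\big).$$

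The matrix $D$ is a function of $(U_{\mathcal A},\Omega)$. Since $D^\dagger(DD^\dagger)^{-1}D$ is an orthogonal projection, $Y'^\dagger(DD^\dagger)^{-1}Y'\le|\zeta|^2$.

The second claim of Lemma 1 gives $V_k^\dagger K_k^{-1}V_k\le|V_k|^2+J_k$. By (13) and the power constraint, the time average of $\mathbb E|\zeta|^2$ is therefore $O(1)$. Bound the entropy of each $Y'(t)$ by its cross entropy with the centred Gaussian density of covariance $DD^\dagger$. This yields

$$\tfrac1n\big[h(Y_i^n|U_{\mathcal A},\Omega)-h(Z_i^n)\big]\le\Phi_i(\tilde K_i,\tilde K_j)+O(1).\tag{19}$$

**Step 3: Elimination.** Combine (17)–(19) for $\mathcal A=\{1,2\},\{j\},\{i\},\emptyset$, in that order. With $x_i=R_i-\gamma_i$, we obtain

$$x_i\le a_i+s_i,\qquad x_i\le b_i,\qquad x_i\le c_i+s_i-s_j,\qquad x_i\le e_i-s_j.$$

The terms $s_1,s_2$ cancel in each of the sums $e_i+a_j$, $c_1+c_2$ and $e_i+a_i+c_j$. This proves (5). The last assertion of Theorem 2 follows from (11). ∎

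### 4.3 Proof of Theorem 1

We first show that two modes are enough.

**Lemma 2.** *For every random pair $\rho$, there is $\tau\in[0,1]^2$ such that $\mathcal P(v(\rho))\subseteq\mathcal P(v(\rho^\tau))$.*

*Proof.* We modify $\rho$ in three steps, none of which decreases a right side of (5).

First, for each $i$ in turn, replace $\rho_i$ by $\min(\rho_i,\theta_i)$. Let $\delta=m_i\mathbb E(\rho_i-\theta_i)^+$. At each receiver, at most $m_i$ entries of (6) change, and each falls by $(\rho_i-\theta_i)^+$. The effects are as follows:

- $a_i$ and $c_i$ fall by at most $\delta$, while $b_i$ and $e_i$ are unchanged.
- $a_j$ and $b_j$ do not fall, while $c_j$ and $e_j$ rise by exactly $\delta$.

In (5), each occurrence of $a_i$ or $c_i$ is accompanied by $c_j$ or $e_j$. So no bound decreases.

Second, on $[0,\theta_1]\times[0,\theta_2]$ all entries of (6) are affine in $\rho$. Each integrand in (7) is then a maximum of affine functions, and is convex. Round each $\rho_i$ randomly to $0$ or $\theta_i$, preserving its conditional mean given $\rho$. By Jensen's inequality, no quantity in (7) decreases.

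Third, note that

$$g_i(x,y)=\int_0^\infty\min\big(N_i,\ \#\{\text{entries of (6) exceeding }z\}\big)\,dz.$$

The count is a nondecreasing function of $x$ plus a nondecreasing function of $y$, and $\min(N_i,\cdot)$ is concave. Hence

$$g_i(x',y')+g_i(x,y)\le g_i(x',y)+g_i(x,y')\qquad(x\le x',\ y\le y').\tag{20}$$

Fix the marginals $\tau_i=\Pr(\rho_i=\theta_i)$. Only $a_1$ and $a_2$ depend on the coupling. By (20), both are largest when $\Pr(\rho_1=\theta_1,\rho_2=\theta_2)$ is smallest, and $\rho^\tau$ attains this minimum. ∎

In model (2), each transmitter has a single level $L_i$. Put $\rho_i=\min(L_i/\log P,\alpha_{ji})$. Lemma 3 in the Appendix shows that

$$v(K)=\nu\log P\cdot v(\rho)+O(1),\tag{21}$$

uniformly over level policies.

For achievability, take $L_i=\rho_i^\tau\log P$, independent of $(T,H)$, and let $(d_1,d_2)\in\mathcal P(v(\rho^\tau))\cap\mathbb R_+^2$. By (21), (11) and Theorem 2, the rates $(\nu d_i\log P-O(1))^+$ are achievable.

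For the converse, Theorem 2, (21) and Lemma 2 show that every achievable pair satisfies

$$\frac{1}{\nu\log P}\Big(R_1-O(\log\log P),\ R_2-O(\log\log P)\Big)\in\mathcal P(v(\rho^\tau))$$

for some $\tau=\tau(P)$. Let $P\to\infty$ along a subsequence on which $\tau(P)$ converges. Since $v(\rho^\tau)$ is continuous in $\tau$, the limit lies in the stated region. ∎

### 4.4 Proof of Theorem 3

Fix any policy. We have

$$\Phi_1(I,I)\le\nu\log P+O(1),\qquad a_2\le\Phi_2(K_2,0)\le\nu\,\mathbb E\log(1+P\|K_2\|)+O(1).$$

Let $w$ be a unit eigenvector for the largest eigenvalue of $K_2$. Given $(T,K_2)$, the scalar $z=(h_1,h_2)w$ has a uniformly bounded density. Hence $\mathbb E\log\max(1,|z|^{-2})=O(1)$, and

$$\Psi_1\ge\nu\,\mathbb E\log(1+P\|K_2\||z|^2)\ge\nu\,\mathbb E\log(1+P\|K_2\|)-O(1).$$

Therefore $e_1+a_2\le\nu\log P+O(1)$, which bounds the sum rate in $\mathcal H$. A single user attains this value up to $O(1)$.

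For this channel, $\gamma_1=\log\log P+O(1)$, and $\gamma_2=O(1)$ because $\alpha_{21}=0$. By Theorem 2, the sum capacity is at most $\nu\log P+\log\log P+O(1)$. The rates (4) match this bound. ∎

### 4.5 Proof of Corollary 1

Put $d_1=\min(M_1,N_1)$ and $k=\min^+(N_1-M_1,M_2)$. Define $p$ and $q$ as in the statement, for all antenna numbers. Then $C=k+q\beta_{12}$.

If $\theta_2>0$, then $m_2=N_1$ and $b_1=d_1(1-\tau_2\theta_2)$, which forces $\tau_2=0$. So in all cases $\rho_2=0$, $b_1=d_1$ and $e_1=d_1+k$.

By (20), $c_1-a_1\ge e_1-b_1=k$. Hence the two bounds in (5) that contain $c_1$ follow from the others, and

$$d_2^*=\max_{\tau_1}\min\{b_2,\ k+a_2,\ a_1+e_2-d_1,\ k+a_1+c_2-d_1\}.\tag{22}$$

This value is nonnegative, because $(d_1,0)$ is achievable.

#### 4.5.1 Case 1: $M_1\le N_2$

Here $\theta_1=0$ and $a_1=0$. The four terms of (22) are

$$\min(M_2,N_2),\qquad C,\qquad\min(N_2,M_1+M_2)-d_1,\qquad B',$$

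where $B'=k+M_1-d_1+\beta_{12}\min^+(M_2-N_1,N_2-M_1)$.

We have $C\le M_2$ and $C\le\max(M_2,N_1)-d_1$. So the first term is redundant, and the third can be replaced by $A$. Also $B'=B$ unless $(M_2-N_1)^+<N_2-M_1$, in which case $B\ge B'\ge C$. Thus $d_2^*=\min\{A,B,C\}$.

#### 4.5.2 Case 2: $M_1>N_2$

Put $s=1-\tau_1(1-\beta_{21})$. Evaluating (7) gives

$$
\begin{aligned}
a_1&=p\beta_{21}+d_1(1-s),\quad& a_2&=q[\beta_{12}-\tau_1\min(\beta_{12},1-\beta_{21})],\\
b_2&=\min(M_2,N_2)s,& c_2&=e_2=N_2s.
\end{aligned}
$$

Hence (22) becomes

$$d_2^*=\max_{\tau_1}\min\{\min(M_2,N_2)s,\ k+a_2,\ p\beta_{21}+(N_2-d_1)s\}.$$

If $M_1<N_1$, the last term equals $p(\beta_{21}-s)\le0$. So $d_2^*=0$, and $A\le0$ as well.

If $M_1\ge N_1$, then $k=0$, and the first term is redundant because $a_2\le qs$. At $\tau_1=0$ the other two terms are $C$ and $B$. Moreover $A=\min(M_1-N_1,q)\ge\min(B,C)$. When $N_1\le N_2$, both terms are nonincreasing in $\tau_1$, so $d_2^*=\min\{A,B,C\}$. When $N_1>N_2$, we obtain (8). ∎

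## 5 Conclusion

We determined the GDoF region of the 2 user MIMO IC with partial CSIT, with no symmetry assumption. Rate splitting with a quiet and a loud mode at each transmitter achieves the whole region. At finite SNR, Gaussian Han–Kobayashi coding loses at most order $\log\log P$, and this loss does occur. In the converse, the loss is the cost of describing the levels in Lemma 1. Our results assume fading that is independent over time. We do not know whether single-letter Han–Kobayashi coding with non-Gaussian inputs is always within a constant of capacity.

## Appendix

**Lemma 3.** *In model (2), equation (21) holds for every level policy, with $\rho_i=\min(L_i/\log P,\alpha_{ji})$.*

*Proof.* Call a variable $\xi\ge1$ *tame* if it is a function of $P$ and the matrices $\hat H_{kl},\tilde H_{kl}$, and $\mathbb E\log\xi=O(1)$. By $\kappa$-boundedness, it suffices to check this when these matrices are independent and standard Gaussian.

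Under that law, the matrices $\bar H_{kl}=\hat H_{kl}+\sqrt{P^{-\beta_{kl}}}\tilde H_{kl}$ are independent and Gaussian, with entry variances in $[1,2]$. The logarithms of the largest and smallest singular values of such Gaussian matrices are integrable, uniformly in the variances.

Write $A_1\asymp A_2$ if $\xi^{-1}A_2\preceq A_1\preceq\xi A_2$ for a tame $\xi$ that does not depend on the levels. Replacing a summand of $\Phi_i$ by an equivalent one changes $\Phi_i$ by $O(1)$.

Let $\Pi_i$ be the orthogonal projection onto the range of $\hat H_{ji}^\dagger$, which has dimension $m_i$ almost surely. Since $\Sigma_i=P^{\alpha_{ji}}(\hat H_{ji}^\dagger\hat H_{ji}/N_j+P^{-\beta_{ji}}I)$, comparing eigenvalues in (10) gives

$$K_i\asymp\bar K_i(\rho_i),\qquad\bar K_i(x)=P^{x-\alpha_{ji}}\Pi_i+P^{-(\theta_i-x)^+}(I-\Pi_i).$$

Also $\bar K_i(\alpha_{ji})=I$.

Let $O_i$ be a unitary matrix, depending only on $\hat H_{ji}$, whose first $m_i$ columns span the range of $\Pi_i$. Let $E_1=\bar H_{ii}O_i$, and let $E_2$ consist of the first $m_j$ columns of $\bar H_{ij}$. Under the Gaussian law, $E=[E_1,E_2]$ has independent Gaussian entries with variances in $[1,2]$.

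The desired signal term is

$$H_{ii}\bar K_i(x)H_{ii}^\dagger=E_1\operatorname{diag}(P^{\lambda_1},\dots,P^{\lambda_{M_i}})E_1^\dagger,$$

where $\lambda_1,\lambda_2,\dots$ are the entries of (6).

For the interference term, we claim that

$$H_{ij}\bar K_j(y)H_{ij}^\dagger\asymp P^yE_2E_2^\dagger.$$

The lower bound follows from $\bar K_j(y)\succeq P^{y-\alpha_{ij}}I$. For the upper bound, $\hat H_{ij}(I-\Pi_j)=0$ and $\theta_j-(\theta_j-y)^+\le y$. So the left side has norm at most $P^y(\|\bar H_{ij}\|^2+\|\tilde H_{ij}\|^2)$. Its range lies in that of $E_2$ almost surely. This proves the claim, because the smallest singular value of $E_2$ has an integrable logarithm.

Finally, the Cauchy–Binet formula gives

$$\det\big(I+E\operatorname{diag}(P^{\lambda})E^\dagger\big)=\sum_{|\mathcal S|\le N_i}P^{\sum_{r\in\mathcal S}\lambda_r}\det(E_{\mathcal S}^\dagger E_{\mathcal S}),$$

where $E_{\mathcal S}$ consists of the columns indexed by $\mathcal S$. Each determinant on the right is $\asymp1$. Hence the left side is $\asymp P^{g_i(x,y)}$, uniformly in $x$ and $y$. Omitting $E_1$ gives $P^{m_jy}$ in the same way.

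Substitute $x\in\{\rho_i,\alpha_{ji}\}$ and $y\in\{\rho_j,\alpha_{ij}\}$ and take expected logarithms. This proves (21). ∎

## References

[1] B. Yuan and S. A. Jafar, "Elevated multiplexing and signal space partitioning in the 2 user MIMO IC with partial CSIT," arXiv:1604.00582.

[2] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[3] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," *IEEE Trans. Inf. Theory*, 2013; and "The generalized degrees of freedom region of the MIMO interference channel," arXiv:1103.2560.

[4] J. Sebastian, C. Karakus and S. Diggavi, "Approximate capacity of fast fading interference channels with no instantaneous CSIT," arXiv:1706.03659.

[5] Y. Zhu and D. Guo, "The degrees of freedom of MIMO interference channels without state information at transmitters," arXiv:1008.5196.

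[6] C. Hao, B. Rassouli and B. Clerckx, "Achievable DoF regions of MIMO networks with imperfect CSIT," *IEEE Trans. Inf. Theory*, 2017; arXiv:1603.07513.

[7] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[8] A. G. Davoodi and S. A. Jafar, "Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds," arXiv:1703.01168.

[9] A. G. Davoodi and S. A. Jafar, "Aligned image sets and the generalized degrees of freedom of symmetric MIMO interference channel with partial CSIT," arXiv:1705.00769.

[10] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, 1968.

[11] K. J. Falconer and J. D. Howroyd, "Packing dimensions of projections and dimension profiles," *Math. Proc. Cambridge Philos. Soc.*, 1997.

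[12] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," *Proc. IEEE ISIT*, 2007.

[13] U. Keich, "On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$," *Bull. London Math. Soc.*, 1999.

[14] H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, 2008.

[15] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
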